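\documentclass{amsart}
\usepackage{amssymb,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title[Boundary Harnack Principle]{Failure of the Boundary Harnack Principle for the $p$-Laplacian in H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Boundary Harnack Principle for the $p$-Laplacian fails in a H\"older domain of $\R^n$ when $n\ge4$ and $2<p<n-2+\eps_n$. For all $p\ge2$ and all $n$, we prove that it holds if the H\"older exponent exceeds $\frac{p-2}{2p-2}$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the boundary Harnack principle for the equation
$$\Delta_pu:=\dv A(\nabla u)=0,\qquad A(\xi):=|\xi|^{p-2}\xi,$$
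in domains bounded by a H\"older graph. The principle asserts that the quotient of two positive solutions stays bounded near a part of the boundary where both are zero. For harmonic functions in Lipschitz domains it goes back to \cite{An,Da,W}.

Bass and Burdzy \cite{BB} and Ba\~nuelos, Bass and Burdzy \cite{BBB} found that for linear divergence form equations a H\"older boundary of any exponent is enough. Analytic proofs were given by Ferrari \cite{F} and by De Silva and Savin \cite{DS}. For the Laplacian, Aikawa \cite{Ai1,Ai2} showed that the borderline modulus of continuity is logarithmic. For nonlinear equations, \cite{DS} obtains only the Carleson estimate, and points to the difference of two solutions as the obstacle.

For $p\ne2$ the principle is known in $C^{1,1}$ domains \cite{AKSZ}, in Lipschitz domains by the work of Lewis and Nystr\"om \cite{LN1,LN2}, and in uniform domains by a recent theorem of Hara \cite{H}. In these classes the statement is the same as for the Laplacian. We prove that this parallel ends at H\"older domains.

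Points of $\R^n$ are written $X=(x,t)$, with $x\in\R^m$ and $m:=n-1$. For $g\in C^\alpha$ with $g(0)=0$, let
$$\Gamma:=\{t=g(x)\},\qquad \mathcal C_r:=\{|x|<r,\ g(x)<t<g(x)+r\}.$$

\begin{thm}\label{T1}
For each $n\ge4$ there is $\eps_n\in(0,1)$ with the following property. If $2<p<n-2+\eps_n$, then there exist $\alpha>0$, $g\in C^\alpha$, and positive $p$-harmonic functions $u_1,u_2\in W^{1,p}(\mathcal C_1)\cap C(\overline{\mathcal C}_1)$ which vanish on $\Gamma$ and satisfy
$$\sup_{\mathcal C_r}\frac{u_1}{u_2}=\infty\qquad\mbox{for every } r\in(0,1).$$
\end{thm}

Thus the theorem of \cite{BBB} is false for every $p>2$ once $n\ge p+2$, and in $\R^4$ it is false for $p$ arbitrarily close to $2$. The exponent $\alpha$ in such an example is necessarily small.

\begin{thm}\label{T2}
Let $n\ge2$, $p\ge2$ and $\frac{p-2}{2p-2}<\alpha<1$. If $u,v$ are positive and $p$-harmonic in $\mathcal C_1$, and vanish on $\Gamma$ in the $W^{1,p}$ sense, then
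$$\frac uv\le C\,\frac uv\Big(\frac12e_n\Big)\quad\mbox{in }\mathcal C_{1/2},\qquad C=C(n,p,\alpha,\|g\|_{C^\alpha}).$$
\end{thm}

Theorem \ref{T1} exploits the fact that, for $p>2$, the coefficients of the linearized equation vanish where the solution is constant. We build a profile which decays in the $x_1$ direction and contains channels of length $R$ in the $x_2$ direction, each surrounded by a region where the profile is constant. A small perturbation crosses such a channel almost without loss. When the channels are staggered, it moves a distance $cR$ in $x_2$ per unit of $x_1$, but at most $R^{1-c}$ vertically. Lateral boundary data can then dominate in a trench of length $1$ and depth $R^{-c}$. The profile solves an equation with an absorption term, and we produce this term by thin vertical needles. All lengths involved are powers of $R$, so the boundary is H\"older continuous.

Several ingredients are borrowed. Small holes are known to generate an absorption term \cite{CM,DD}, and we need a version with a rate. The staggering imitates a flashing ratchet \cite{JAP}, and the level set iteration is Stampacchia's \cite{S}. The capacity alternative and the Carleson estimate in the proof of Theorem \ref{T2} follow \cite{DS}.

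Section 2 contains three lemmas, which give the profile, two barriers and the needles. In Section 3 they are combined to prove Theorem \ref{T1}. In Section 4 we prove Theorem \ref{T2} and say what is left open. For standard facts about $p$-harmonic functions we refer to \cite{HKM}.

\section{Three lemmas}

In Sections 2 and 3, $n$ and $p$ are as in Theorem \ref{T1}, and $R$ is a large even integer. Constants $c,C$ depend only on $n,p$ and are called universal. Functions and measures on $\R^m$ are extended to $\R^n$ independently of $t$.

The first lemma gives the profile $v$, together with an approximate subsolution $\Psi$ of the linearized equation for quotients. What matters is that $\Psi$ grows $cR$ times faster in $x_1$ than in $x_2$.

\begin{lem}\label{l1}
There are universal $\gamma>0$ and $T>1$, a number $\lambda\in[1,C\log R]$, and locally Lipschitz functions $v>0$ and $\Psi$ on $\R^m$, such that $\Delta_pv\ge0$ and the following hold with $\ell:=\nabla\log v$.

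\smallskip
(i) $|\log v+\lambda x_1|\le C\log R$, and a.e. either $\ell=0$ or $R^{-C}\le|\ell|\le R^C$.

(ii) Let $s\in[0,1]$, $\omega:=(|\ell|+s)^{p-2}$ and $\mathfrak g:=|\ell|^p+R^{-2}|\ell|^{p-2}+s^{p-2}$. Then
$$\int v^p\mathfrak g\,\zeta^2\le C\int v^p\omega\,|\nabla\zeta|^2\qquad\mbox{for all }\zeta\in C_c^{0,1}(\R^m).$$

(iii) $|\nabla\Psi|+|\Psi-x_2-\gamma Rx_1|\le R^C$. With $\mathfrak e:=\min\{1,|\ell|^2+R^{-2}\}$,
$$\int v^pDA(\ell)\nabla\Psi\cdot\nabla\zeta\le C\int v^p|\ell|^{p-2}\mathfrak e\,(|\nabla\zeta|+\zeta)\qquad\mbox{for all }0\le\zeta\in C_c^{0,1}(\R^m).$$

(iv) $c\le|\ell|\le C$ and $|\nabla\Psi|\le C$ within distance $\frac18$ of the planes $x_1\in T\Z-\frac32$.
\end{lem}

The absorption term is the nonnegative measure
\begin{equation}\label{V}
V:=v^{1-p}\Delta_pv=\dv A(\ell)+(p-1)|\ell|^p.
\end{equation}
The second lemma gives strict barriers for the equation $\Delta_pU=VU^{p-1}$ in $\R^n$. Set
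$$\kappa:=\frac1{2p},\qquad\Lambda:=R^{1-3\kappa},\qquad s_0:=R^{2\kappa-1}.$$

\begin{lem}\label{l2}
There are universal $C_1,C_2$ and $q>p$ such that the following holds with $\sigma:=R^{-C_1}$ and $K:=R^{C_2}$. Assume that $\sigma\le f_\pm'\le s_0$ and $|f_\pm''|\le\sigma^2$, and let
$$\psi_+:=\sigma\Psi(x)+f_+(t-\Lambda x_1),\qquad\psi_-:=f_-(t+\Lambda x_1).$$
For any ball $\mathcal B\subset\R^n$ there are positive continuous functions $U_\pm$ on $\R^n$ with
\begin{equation}\label{size}
\big|(1\pm\sigma^3)^{-1}\log U_\pm-\log v-\psi_\pm\big|\le1,
\end{equation}
\begin{equation}\label{strict}
\pm(\Delta_pU_\pm-VU_\pm^{p-1})\ge K^{-1}\big(U_\pm^{p-1}+U_\pm^{-1}|\nabla U_\pm|^p\big)\quad\mbox{in }\mathcal B.
\end{equation}
Moreover, for every $X_0$ the function $U=U_\pm/U_\pm(X_0)$ satisfies
\begin{equation}\label{reg}
K^{-1}\le U\le K\quad\mbox{in }B_4(X_0),\qquad\|\nabla U\|_{L^q(B_4(X_0))}\le K.
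\end{equation}
\end{lem}

The third lemma replaces $V$ by needles. Partition $\R^m$ into the half-open cubes $Q$ of the grid $\eps\Z^m$, with centers $x_Q$. Given radii $a_Q$, let $\mathcal H_-\subset\mathcal H\subset\mathcal H_+$ be the unions of the closed vertical cylinders over the balls with centers $x_Q$ and radii $a_Q$, $(1+\eps)a_Q$ and $(1+2\eps)a_Q$, respectively.

\begin{lem}\label{l3}
There are $\eps=R^{-C}$, radii $a_Q\in[R^{-C},\eps/8]$, and Lipschitz functions $\chi_\pm:\R^m\to[0,1]$, which vanish on $\mathcal H_\pm$ and equal $1$ on at least half of every unit ball of $\R^n$, such that $\chi_-\ge c\eps$ outside $\mathcal H$ and the following holds.

Let $\mathcal D\Subset\mathcal B$ be open and disjoint from $\mathcal H_\pm$, let $u\in W^{1,p}(\mathcal D)\cap C(\overline{\mathcal D})$ be positive and $p$-harmonic in $\mathcal D$, and let $\tau\ge0$. According to the sign, set
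$$w:=\big(\chi_+(U_+-\tau)^+-u\big)^+\qquad\mbox{or}\qquad w:=(u-\chi_-U_-)^+.$$
If $w=0$ on $\partial\mathcal D$, then
$$\int_{B_1(X_0)\cap\mathcal D}w\le K^{-2}U_\pm(X_0)\qquad\mbox{for every }X_0.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{l1}]
Write $x=(x_1,x')$, and let $\vt$ denote the angle with $e_1$. In this proof $\eps$ stands for small universal constants.

\medskip
\textit{Step 1.} [A cone function] We find a small $\vt_0$ and a function $\Phi$, homogeneous of degree $-\beta<0$, which is positive in the cone $\mathcal K:=\{\vt>6\vt_0\}$, zero on $\partial\mathcal K$, smooth in $\overline{\mathcal K}\setminus\{0\}$, and satisfies there
\begin{equation}\label{cone}
\nabla\Phi\ne0,\qquad\Delta_p\Phi>0,\qquad\mu:=(\beta+1)(p-2)<m-2.
\end{equation}
For fixed $\Phi$ these conditions are open in $p$. So it suffices to treat $2\le p\le m-1$, and the endpoint $p=m-1$ determines $\eps_n$.

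Since $p<m$, we can fix $\beta$ with $\beta+1>\frac{m-1}{p-1}$ and $\mu<m-2$. Let $G\ge0$ be smooth on $S^{m-1}\setminus\{e_1\}$ and equal to $\log\log(1/\vt)$ near $e_1$, and put
$$\Phi:=|x|^{-\beta}\big(1-\eps G(x/|x|)\big).$$
For small $\eps$, the set $\{\Phi>0\}$ is a cone $\mathcal K$ as above, and $\nabla\Phi\ne0$ on its closure. Consider the operator $\Delta+(p-2)\partial_{\nu\nu}$ on $|x|=1$, where $\nu$ is a unit vector. Its value on $|x|^{-\beta}$ is bounded, and is at least $c$ if $\nu$ is nearly radial. For small $\vt$ and any $\nu$, its value on $-|x|^{-\beta}G$ is at least
$$-(p-1)G''-(m-2)\frac{G'}\vt-\frac C\vt=\frac{m-1-p}{\vt^2\log(1/\vt)}+(p-1)G'^2-\frac C\vt\ge\frac12G'^2.$$
Hence $\Delta_p\Phi>0$ where $\eps|\nabla G|^2\ge C$. Elsewhere $\eps(G+|\nabla G|)\le C\sqrt\eps$, so $\nabla\Phi$ is nearly radial and again $\Delta_p\Phi>0$. This proves \eqref{cone}.

Subtract from $\Phi$ a small multiple of a smooth nondecreasing radial function which is $0$ in $B_1$ and $1$ outside $B_2$. Then take the positive part and rescale. This gives a function $\Phi_1\ge0$, supported in $B_{1/16}\cap\overline{\mathcal K}$, which is $p$-subharmonic away from $0$ and equals $\Phi^+$ in a ball $B_{2\delta}$. The set $\{\Phi_1>0\}$ is star-shaped and smooth away from $0$, and $|\nabla\Phi_1|\ge c$ in it. We put
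$$b:=\tfrac12(m-2-\mu)>0,\qquad r:=R^{-3/b}.$$

\medskip
\textit{Step 2.} [The function $v$] Let $\mathcal F$ be a compact connected set and $x^0\in\mathcal F$. Choose an $\eps/2$-dense sequence $x^0,\dots,x^k$ in $\mathcal F$ in which every point after $x^0$ is within $\eps/2$ of an earlier one. Let
$$\Pi[\mathcal F,x^0]:=\max_i\,c_i\big(\max\{|x-x^i|,\eps/4\}^{-m}-\eps^{-m}\big)^+.$$
We take $c_i$ decreasing so fast that, for $i\ge1$, the $i$th term is below an earlier one on $\overline B_{\eps/4}(x^i)$. Then $\{\Pi>0\}$ is a connected finite union of $\eps$-balls covering $\mathcal F$. Outside $\overline B_{\eps/4}(x^0)$ the function $\Pi$ is $p$-subharmonic, and $|\nabla\Pi|\ge c$ a.e. where $\Pi>0$.

Let $\mathcal Z:=\{0\}\times\Z^{m-1}$ and
$$\Sigma:=\{x_1=\cot(3\vt_0)\dist(x',\Z^{m-1})\}.$$
Near each $z\in\mathcal Z$ this surface is the cone $\{\vt=3\vt_0\}$ with vertex $z$. Define
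$$W:=|x|^N\big(\vt_0^2-(\vt-3\vt_0)^2\big)_+^N,$$
$$F:=\frac1{x_1}\Big(1-\frac{|x'|^2}{x_1^2\tan^2\vt_0}\Big),\qquad J:=\Big(F-\frac{\xi(x_1)}{T-7/4}\Big)_+^N1_{\{x_1>0\}},$$
where $\xi$ is smooth and nondecreasing, $\xi=0$ on $(-\infty,1]$ and $\xi=1$ on $[2,\infty)$. Thus $W$ is supported in $\{2\vt_0\le\vt\le4\vt_0\}$, and $J$ in $\{\vt\le\vt_0,\ x_1\le T-\frac74\}$. Fix $T$ so large that $\Sigma\subset\{x_1<T-4\}$ and $J>0$ on $\{x_1=T-2,\ |x'|\le m\}$. Both $W$ and $J$ have the form $h_+^N$, with $\nabla h\ne0$ and $h|D^2h|\le C|\nabla h|^2$ in $\{h>0\}$. We can therefore fix $N$ so that they are $p$-subharmonic away from $0$.

Let $v_0$ be the maximum of the following functions, where $z$ ranges over $\mathcal Z$ and $y:=(x-z)/r$.

\smallskip
(a) $\Theta(y):=M_1\big(\max\{|y-y^0|,\eps\}^{-m}-6^{-m}\big)^+$. Here $|y^0|=3$ and $W>0$ on $\overline B_\eps(y^0)$.

(b) $M_2W(y)$ times a cutoff which is $1$ in $B_{1/8}(z)$ and $0$ outside $B_{1/4}(z)$.

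(c) $M_3r^{-N}\Pi[\mathcal F,x^0]$, constructed on $\R^m/\mathcal Z$. Here $x^0:=-\frac54e_1+\frac12e_3$. The set $\mathcal F$ consists of $\Sigma$ and the sets $z+(\operatorname{supp}W\cap\overline B_{1/4})$, with the balls $B_{1/8}(z)$ removed, together with the segment parallel to $e_1$ from $x^0$ to $\Sigma$.

(d) $M_4r^{-N}(1-|x_1+2|)^+$.

(e) $\min\{r^NJ(x-z),1\}$.

(f) $1+\phi$ on the side of $\Sigma$ which contains $\{x_1<0\}$, and $0$ on the other side. Here
$$\phi:=\max_z\phi_z,\qquad\phi_z:=\max\big\{\min\{r^\beta\Phi_1(x-z),1\},\ c\,r^\beta\Pi[I_z,q_z]\big\}.$$
The segment $I_z$ starts at $q_z:=z-2\delta e_1$. It ends at $q_z+e_2$ if $z_2\notin R\Z$, and at $z-\frac54e_1$ if $z_2\in R\Z$.

\smallskip
We call the components of $\{\phi>0\}$ \emph{channels}. Each one is the union of $R$ consecutive sets $\{\phi_z>0\}$, and the last of these enters the support of (d). We take the balls in the definition of $\Pi$ small. Then the terms involving $\Pi$ vanish in every $B_\delta(z)$. Outside the balls $B_{\delta/4}(z)$, the channels, the union of the supports of (b)--(d), and the union of the supports of (e) are at distance at least $c$ from one another, except where a channel enters the support of (d).

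Finally, with $\theta:=c\,r^{2N}$ and $\mathbf p:=Te_1+\frac R2e_2$, let
$$v(x):=\max_{j\in\Z}\theta^jv_0(x-j\mathbf p).$$
Choose the universal constants $M_1,\dots,M_4$ large, in this order, and the two constants $c$ small. Then, for large $R$:
\begin{itemize}
\item (a) exceeds $2$ on $\{|y|\le2\}$, where the truncations in (e) and (f) take place;
\item (b) exceeds (a) on $\overline B_\eps(y^0)$, (c) exceeds (b) where (b) is cut off, and (d) exceeds (c) on $\overline B_{\eps/4}(x^0)$;
\item the first term of $\phi_z$ exceeds the second on $\overline B_{\eps/4}(q_z)$;
\item at each point of $\Sigma$, one of (a)--(c) exceeds $2$;
\item on $\{x_1=T-2\}$, the maximum of the functions (e) exceeds the next copy of (d).
\end{itemize}
So each function is Lipschitz and $p$-subharmonic near every point where it realizes the maximum, and $\Delta_pv\ge0$.

Between $\Sigma-\mathbf p$ and $\Sigma$ we have $1\le v\le Cr^{-N}$. At a.e. point of this layer,
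\begin{equation}\label{alt}
|\ell|\ge c,\qquad\mbox{or else}\qquad v=1+\phi\le2.
\end{equation}
If $v=1+\phi>1$, then $|\ell|\ge cr^\beta$, and $|\ell|\ge c$ if the point lies in some $B_{9r}(z)$. This gives (i), with $\lambda:=T^{-1}\log(1/\theta)$. In $\{|x_1+\frac32|\le\frac18\}$ the function $v$ coincides with (d), which gives the bound for $\ell$ in (iv).

\medskip
\textit{Step 3.} [Proof of (ii)] Testing $\dv(vA(\nabla v))\ge|\nabla v|^p$ with $\zeta^2$ gives
\begin{equation}\label{H0}
\int v^p|\ell|^p\zeta^2\le4\int v^p|\ell|^{p-2}|\nabla\zeta|^2.
\end{equation}
By \eqref{alt} it remains to treat, in each layer, the set where $v=1+\phi$. On segments parallel to $e_1$, compare $\zeta$ with its values in $\{|x_1+\frac32|\le\frac18\}$. With all integrals taken over the layer, we get
$$\int_{\{v\le2\}}v^p\zeta^2\le C\int v^p(|\nabla\zeta|^2+|\ell|^p\zeta^2).$$
This bounds the term $s^{p-2}$ in $\mathfrak g$.

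Next consider a channel, with the balls $B_{9r}(z)$ removed. There
$$v^p|\ell|^{p-2}\ge c\,r^{\beta(p-2)}\dist(x,\mathcal Z)^{-\mu},$$
and the two sides are comparable where $v=1+\phi$. Let $\mathcal O_z:=\{\phi_z>0\}\setminus\overline B_\delta(z)$. Since $\mu<m$, integration along rays gives
$$\int_{\{9r<|x-z|<\delta\}}|x-z|^{-\mu}\zeta^2\le C\int_{\{9r<|x-z|<2\delta\}}|x-z|^{-\mu}|\nabla\zeta|^2+C\int_{\mathcal O_z}\zeta^2,$$
where the first two integrals are restricted to $z+\mathcal K$. Each $\mathcal O_z$ is a translate of one of two fixed connected finite unions of Lipschitz domains, so it satisfies the Poincar\'e inequality. Consecutive ones share a ball of radius $c$. The last one contains a ball $B_*$ of radius $c$ in which $|\ell|\ge c$. Chaining the $R$ sets, we obtain for their union $\mathcal O$
$$\int_{\mathcal O}\zeta^2\le CR^2\int_{\mathcal O}|\nabla\zeta|^2+CR\int_{B_*}\zeta^2.$$
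Multiply by $r^{\beta(p-2)}$, sum over all channels and layers, and use \eqref{H0}. This bounds the term $R^{-2}|\ell|^{p-2}$ and proves (ii).

\medskip
\textit{Step 4.} [A subsolution near a vertex] Fix $z$, work in the variable $y$ with $|y|<\delta/r$, and let $\mathcal L:=\dv(v^2DA(\nabla v)\nabla\,\cdot\,)$. Note that $v^2DA(\nabla v)=v^pDA(\ell)$, and that these coefficients vanish where $v$ is constant. We join three Lipschitz functions.

On $H^1(\mathcal K\cap S^{m-1})$ consider the symmetric coercive form
$$(h_1,h_2)\mapsto\int_{\mathcal K\cap S^{m-1}}DA(\nabla\Phi)\nabla(|y|^{-b}h_1)\cdot\nabla(|y|^{-b}h_2).$$
Its first eigenvalue $\lambda_1$ is positive, and its first eigenfunction $h$ is smooth and positive up to the boundary. Extend $h$ to a smooth positive function on the sphere, and let $E:=|y|^{-b}h$. Since $\mu+2b+2=m$, polar coordinates give
$$\int_{\mathcal K}DA(\nabla\Phi)\nabla E\cdot\nabla\zeta=\lambda_1\int_{\mathcal K}|y|^{-\mu-2}E\zeta\qquad\mbox{for all }\zeta\in C_c^{0,1}(\R^m\setminus\{0\}).$$
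In $\{\vt>4\vt_0,\ |y|>9\}$ we have $v=1+\Phi^+$. Replace $\zeta$ by $v^2\zeta$. The term containing $\nabla v^2$ is $O(|y|^{-\beta})$ relative to the right side, so $\mathcal LE\le0$ in this region for $|y|\ge C$. Let
$$\Xi_1:=\xi_1(\vt)(1-ME)^+,$$
where $\xi_1=0$ for $\vt\le5\vt_0$ and $\xi_1=1$ for $\vt\ge6\vt_0$. If $M$ is large, then $\mathcal L\Xi_1\ge0$.

Fix $Y>20$ with $\Xi_1(-Ye_1)>0$. Let $\mathcal U$ be a thin smooth neighborhood of the segment $[-Ye_1,Ye_1]$. In $\mathcal U$ the function $v$ does not depend on $R$, and it equals $1+\Phi$, $\Theta$ or $F^N$. All three have nonzero gradient. For large $M_1$ the gradient of $\Theta$ is much larger than the other two, so the interfaces are smooth. Thus $\mathcal L$ is uniformly elliptic in $\mathcal U$, with coefficients smooth on each side of disjoint smooth hypersurfaces. Solutions of such equations with bounded right side are locally Lipschitz \cite{LV}.

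Solve $\mathcal Lk=-1_{B_\eps(-Ye_1)}$ in $\mathcal U$ with $k=0$ on $\partial\mathcal U$, and let $\Xi_2:=c(k-c)^+$. For small $c$, this is a Lipschitz function with compact support in $\mathcal U$. It is positive on $\overline B_\eps(Ye_1)$, it is smaller than $\Xi_1$ on $\overline B_\eps(-Ye_1)$, and $\mathcal L\Xi_2\ge0$ outside the latter ball.

In $\{\vt<2\vt_0,\ |y|>9\}$ we have $v=\max\{F_+^N,\theta\}$. So the coefficients of $\mathcal L$ are $a(F)DA(\nabla F)$, where $a$ is nondecreasing: it is zero up to $\theta^{1/N}$, and a multiple of a fixed positive power afterwards. Let
$$k_0:=c\big(e^{-M'|y-Ye_1|^2}-e^{-M'Y^2/4}\big)^+.$$
On $\{\vt=\vt_0\}$ we have $\nabla F\cdot(Ye_1-y)=Y\partial_1F>0$. Hence the derivative of $a$ contributes a nonnegative measure to $\mathcal Lk_0$ where $F\le\eps$. Where $F\ge\eps$, the quotient $a'/a$ is bounded. For large $M'$, the usual computation for Hopf's barrier now gives $\mathcal Lk_0\ge0$ in this region, outside $\overline B_\eps(Ye_1)$. Choose $c$ so that $k_0<\Xi_2$ on that ball. Then choose a universal $\tau_0\in(0,1)$ with $k_0>\tau_0$ on $\{y_1=Y,\ \vt\le2\vt_0\}$. For $0\le\tau\le\tau_0$ put
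$$\Xi^\tau:=\max\big\{\Xi_1,\ \Xi_2,\ \xi_2(\vt)\max\{k_0,\tau1_{\{y_1>Y\}}\}\big\},$$
where $\xi_2=1$ for $\vt\le\vt_0$ and $\xi_2=0$ for $\vt\ge\frac32\vt_0$. Then $\Xi^\tau$ is Lipschitz and $\mathcal L\Xi^\tau\ge0$. For $|y|\ge C$ it equals $1-ME$ in $\mathcal K$, $0$ on the support of $W$, and $\tau$ in $\{\vt\le\vt_0\}$.

\medskip
\textit{Step 5.} [The function $\Psi$] Let
$$P_j(x_2):=x_2+\frac{\tau_0}4\Big(\frac{jR}2-\dist\big(x_2-\tfrac{jR}2,R\Z\big)\Big).$$
Then $P_0'\ge\frac12$ and $P_1-P_0=\frac{\tau_0}2\dist(x_2,R\Z)$. For $z\in\mathcal Z$ let $\bar z$ be the smallest multiple of $R$ with $\bar z\ge z_2$. This number is the same for all $z$ of one channel. We have
$$D_z:=P_0(\bar z)-P_0(z_2)\ge\tfrac12\dist(z_2,R\Z),$$
so $P_1(z_2)=P_0(z_2)+\tau_zD_z$ for some $\tau_z\in[0,\tau_0]$.

Let $\hat x_2$ be the continuous function of $x_2$ which equals $i$ when $|x_2-i|\le\frac14$, $i\in\Z$, and is linear in between. Outside the balls $B_{3\delta/4}(z)$ define
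$$\Psi:=\begin{cases}P_0(\hat x_2)&\mbox{on the supports of (b), (c), (d),}\\ P_1(\hat x_2)&\mbox{on the supports of (e),}\\ P_0(\bar z)&\mbox{on the support of }\phi_z.\end{cases}$$
In $B_\delta(z)$ define $\Psi:=P_0(z_2)+D_z\Xi^{\tau_z}(y)$, with one change: in $\Xi_1$, multiply $E$ by a cutoff which is $1$ in $B_{\delta/2}(z)$ and $0$ outside $B_{3\delta/4}(z)$. For the translate by $j\mathbf p$ use $P_j$ and $P_{j+1}$ in the same way.

These definitions agree wherever they overlap. In particular, a channel meets the support of (d) only where $\hat x_2=\bar z$. By the separation noted in Step 2, $\Psi$ is $R^C$-Lipschitz, and we extend it to $\R^m$ with the same constant. The pointwise bounds in (iii) and (iv) follow, with $\gamma:=\tau_0/(8T)$.

In the balls $B_{\delta/2}(z)$ we have $\mathcal L\Psi\ge0$. Outside the balls $B_{\delta/4}(z)$ we have $|\nabla\Psi|\le CRr^b=CR^{-2}$ in the channels, and $|\nabla\Psi|\le C$ on the supports of (b)--(e). By \eqref{alt}, $|\nabla\Psi|\le C\mathfrak e$ there at a.e. point with $\ell\ne0$. A partition of unity gives the integral inequality in (iii).
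\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
We drop the subscript $\pm$. Until the last paragraph, the constants $C$ do not depend on $C_1$, which is taken large. In particular $\psi$ is $1$-Lipschitz.

\medskip
\textit{Step 1.} Let $\delta_0$ be a small universal constant. Let $\varrho:\R^n\to[0,\delta_0]$ be $1$-Lipschitz, compactly supported, and equal to $\delta_0$ on $\mathcal B$. In a large ball, minimize
$$\int\big(|\nabla U|^p\pm\sigma^3U^p\big)dX+\int U^p\,dV\qquad\mbox{subject to}\qquad ve^{\psi-\varrho}\le U\le ve^{\psi+\varrho}.$$
By \eqref{V}, every compactly supported $\zeta$ satisfies
\begin{equation}\label{trace}
\int|\zeta|\,dV\le R^C\int(|\nabla\zeta|+|\zeta|).
\end{equation}
So the direct method gives a minimizer $U$, which we extend by $ve^\psi$.

Normalize $ve^\psi$ to be $1$ at the center of a ball $B_8$. Given a perturbation $\widetilde U$ of $U$ in this ball, truncate it between the two obstacles. Minimality, \eqref{trace} and Young's inequality give
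$$\int_{\{\widetilde U\ne U\}}|\nabla U|^p\le C\int_{\{\widetilde U\ne U\}}\big(|\nabla\widetilde U|^p+R^C\big).$$
Thus $R^{-C}U$ is a bounded quasi-minimum of $\int(|\nabla U|^p+1)$. Such functions obey interior $C^{0,c}$ and $W^{1,q}$ estimates for some $q>p$, with universal constants \cite[Chapters 6 and 7]{G}. Hence \eqref{reg} holds for $U$ with constant $R^C$. The function $k:=\log(U/v)$ has $C^{0,c}$ and $W^{1,p}$ seminorms at most $R^C$ on unit balls.

Let $h:=\pm(\psi-k)$, so that $|h|\le\varrho$. One-sided variations give
\begin{equation}\label{EL}
\pm(\Delta_pU-VU^{p-1})\ge\sigma^3U^{p-1}\quad\mbox{in }\{h<\varrho\},
\end{equation}
and the opposite inequality in $\{h>0\}$. Test the latter with $v^pU^{1-p}\zeta$ and use \eqref{V}. For $\zeta\ge0$ supported in $\{h>0\}$ we find
\begin{equation}\label{weak}
\mp\int v^p\big(A(\ell+\nabla k)-A(\ell)\big)\cdot\nabla\zeta\le\int v^p(\sigma^3\mp\mathcal Q)\zeta,
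\end{equation}
where $\mathcal Q:=(p-1)|\ell+\nabla k|^p+|\ell|^p-p\,\ell\cdot A(\ell+\nabla k)$. By convexity and Taylor's formula,
$$0\le\mathcal Q\le C(|\ell|+|\nabla k|)^{p-2}|\nabla k|^2.$$

We claim that if $a\in T\Z-\frac32$ and $h\le\delta_0/2$ on $\{x_1=a\}$, then
\begin{equation}\label{claim}
h<\delta_0\quad\mbox{in }\{a\le x_1\le a+T\},\qquad h\le\delta_0/2\quad\mbox{on }\{x_1=a+T\}.
\end{equation}

\medskip
\textit{Step 2.} Fix $X_0=(x^0,t_0)$ in this slab and normalize $v(X_0)=1$. Let $s:=f'(t_0\mp\Lambda a)$. Define $\psi_0$ by replacing $f(t\mp\Lambda x_1)$ in $\psi$ with $f(t_0\mp\Lambda a)+s(t-t_0)$, and let $h_0:=\pm(\psi_0-k)$. With $\eps_0:=R^{-C}$, $C$ large, put
$$Z:=\big(e^{-\eps_0|X-X_0|}\xi\big)^p,\qquad d\nu:=v^pZ\,1_{\{x_1>a\}}dX.$$
Here $\xi$ is a cutoff which is $1$ on $\{|X-X_0|\le\eps_0^{-2},\ x_1-a\le R^{\kappa/2}\}$ and $0$ at distance $1$ from this set. The mass of $\nu$ is at most $R^C$. Every integral below which contains $\nabla\xi$ is smaller than any power of $1/R$. We omit these integrals, since the last term of \eqref{en} absorbs them.

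On the support of $\nu$,
\begin{equation}\label{freeze}
|h_0-h-s\Lambda(x_1-a)|\le\sigma,\qquad s\Lambda(x_1-a)\le2R^{-\kappa/2}.
\end{equation}
For $\tau\ge\tau_1:=\delta_0/2+\sigma$ let $w=w_\tau:=(h_0-\tau)^+1_{\{x_1>a\}}$. On the support of $Z$ this function is continuous and at most $\delta_0$, and $\zeta=wZ$ is admissible in \eqref{weak}. With $\omega$ and $\mathfrak g$ as in (ii), set
$$\mathcal E=\mathcal E(\tau):=\int\big(\omega|\nabla w|^2+|\nabla w|^p\big)d\nu\le R^C.$$
Apply (ii) to $wZ^{1/2}$ on horizontal slices, and use $\omega\le CR^2\mathfrak g$ to absorb the derivative of $Z$. Also apply to $wZ^{1/p}$ the elementary inequality
$$\int e^{-p\lambda x_1}|\zeta|^p\le\lambda^{-p}\int e^{-p\lambda x_1}|\partial_1\zeta|^p,$$
together with (i). The results are
\begin{equation}\label{hardy}
\int\mathfrak g\,w^2d\nu\le C\mathcal E,\qquad\int(\omega w^2+w^p)\,d\nu\le R^C\mathcal E,
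\end{equation}
with constants independent of $\eps_0$.

Let $\ell_0:=\ell+\nabla\psi_0$, so that $\ell+\nabla k=\ell_0\mp\nabla h_0$. By (i), (iii) and $\sigma\le s$,
$$c(|\ell|+s)\le|\ell_0|\le R^C(|\ell|+s).$$
Insert $A(\ell_0)$ in \eqref{weak} and use the monotonicity of $A$. By Young's inequality, the derivative of $Z$ costs $C\int\big(|\ell_0|^{p-2}(\eps_0w)^2+(\eps_0w)^p\big)d\nu$, which is absorbed by \eqref{hardy}. The term $\mathcal Q$ has a favorable sign in the case $+$. In the case $-$ we have $\nabla k=se_n+\nabla w$ on $\{w>0\}$, so it costs $C\delta_0\mathcal E+C\int s^2\omega w\,d\nu$. Therefore
\begin{equation}\label{main}
c\,\mathcal E\le\pm\int v^p\big(A(\ell_0)-A(\ell)\big)\cdot\nabla(wZ)+C\int(s^2\omega+\sigma^3)w\,d\nu.
\end{equation}

The vertical component of $v^p(A(\ell_0)-A(\ell))$ does not depend on $t$, so it contributes nothing. The horizontal component of $A(\ell_0)-A(\ell)$ is
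\begin{equation}\label{exp}
\sigma DA(\ell)\nabla\Psi+O\big(s^2(|\ell|+s)^{p-3}\big)+O\big(R^C\sigma^2\big)1_{\{\ell\ne0\}}+O\big(R^C\sigma^{p-1}\big)1_{\{\ell=0\}},
\end{equation}
and only the second term is present in the case $-$. The first term is estimated by (iii). By Young's inequality, (i) and \eqref{hardy}, the last two contribute at most $\frac c4\mathcal E+R^C(\sigma^4+\sigma^p)$.

Considering separately $|\ell|\le sR^{2/p}$ and $|\ell|>sR^{2/p}$, we see that
$$s^2(|\ell|+s)^{p-4}\le CR^{2-4/p}\mathfrak g.$$
Also $(|\ell|+s)^p\le C\mathfrak g$. Hence, with $\eta:=sR^{1-2/p}$,
$$s^2(|\ell|+s)^{p-3}+\sigma|\ell|^{p-2}\mathfrak e\le C\eta\sqrt{\mathfrak g\,\omega},\qquad s^2\omega+\sigma|\ell|^{p-2}\mathfrak e\le C\eta\,\mathfrak g.$$
Using these bounds, the Cauchy--Schwarz inequality and \eqref{hardy} in \eqref{main}, we obtain
\begin{equation}\label{en}
\mathcal E(\tau)\le C\eta^2\int_{\{h_0>\tau\}}\mathfrak g\,d\nu+R^C\sigma^{\min\{p,3\}}.
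\end{equation}
Since $p>2$, we can choose $C_1$ so that the last term is at most $\sigma^2$.

\medskip
\textit{Step 3.} By \eqref{hardy}, \eqref{en} and Chebyshev's inequality,
$$\mathcal E(\tau+C\eta)\le\tfrac12\mathcal E(\tau)+\sigma^2.$$
We iterate this $(\log R)^2$ times. Since $\eta=s\Lambda R^{-\kappa}$, we reach a level $\tau\le\tau_1+s\Lambda/2$ with $\mathcal E(\tau)\le3\sigma^2$. Fix this level.

By \eqref{hardy}, $\int_{B_1(X_0)}w^p\le R^C\sigma^2$. The H\"older estimate for $k$ then gives $w(X_0)\le R^C\sigma^c<\delta_0/4$. With \eqref{freeze}, this proves the first part of \eqref{claim}.

Now suppose that $X_0$ lies on $\{x_1=a+T\}$. By (iv), in $B_{1/8}(X_0)$ the functions $v$, $|\ell|$ and $Z$ are comparable to $1$, and $|\nabla\psi_0|\le Cs$. Test \eqref{weak} with $w_{\tau'}$, $\tau'\ge\tau$, times the $p$th power of a cutoff. As $w\le\delta_0$, for $\rho<\rho'\le\frac18$ and balls centered at $X_0$ we get
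$$\int_{B_\rho}|\nabla w_{\tau'}|^2\le\frac C{(\rho'-\rho)^p}\int_{B_{\rho'}}w_{\tau'}^2+Cs^2\big|\{w_{\tau'}>0\}\cap B_{\rho'}\big|.$$
De Giorgi's iteration and \eqref{hardy} give $w(X_0)\le C(\|w\|_{L^2(B_{1/8})}+s)\le Cs$. By \eqref{freeze},
$$h(X_0)\le\tau+Cs-s\Lambda T+\sigma\le\delta_0/2,$$
and \eqref{claim} is proved.

Since $h$ has compact support, induction on $a$ gives $h<\delta_0$ everywhere. So \eqref{EL} holds in $\mathcal B$. Let $U_\pm:=U^d$ with $d:=1\pm\sigma^3$. Then
$$U_\pm^{1-p}\Delta_pU_\pm=d^{p-1}\big(U^{1-p}\Delta_pU+(d-1)(p-1)|\nabla\log U|^p\big).$$
As $V\ge0$, this gives \eqref{strict} for large $C_2$. Properties \eqref{size} and \eqref{reg} follow from Step 1.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
We may assume that $K$ exceeds the constant in \eqref{trace}. Then $V(Q)\le CK\eps^{m-1}$, and unit balls have $V$-measure at most $CK$.

Let $\bar a:=\eps^{1+1/m}$. The $p$-capacity of $\overline B_a$ in $B_{\bar a}\subset\R^m$ is $c\,(a^{-\beta_0}-\bar a^{-\beta_0})^{1-p}$, where $\beta_0:=\frac{m-p}{p-1}>0$. Choose $a_Q$ so that this equals $V(Q)+\eps^{m+1}$. Since $\eps^{m-1}\bar a^{p-m}\le\eps^{p-2}$, we have $\eps^C\le a_Q\le\bar a/4$ when $\eps$ is a large negative power of $K$.

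Let $\chi_\pm$ be $0$ on $\mathcal H_\pm$, $1$ outside the balls $B_{\bar a}(x_Q)$, and $p$-harmonic in the remaining annuli. The stated properties of $\chi_\pm$ follow from the explicit formula. The flux of $A(\nabla\chi_\pm)$ across the annulus in $Q$ is
$$V_Q=(1+O(\eps))\big(V(Q)+\eps^{m+1}\big).$$
We drop the subscript $\pm$. Let $U'$ denote $(U_+-\tau)^+$ or $U_-$, and let $Y:=\chi U'$. Balls are centered at a point $X_0$, and $U$, $u$, $\tau$ are divided by $U(X_0)$.

\medskip
\textit{Step 1.} If $\zeta\in W_0^{1,p}(B_2\setminus\mathcal H_\pm)$ is bounded, then
\begin{equation}\label{res}
\Big|\int\big(A(\nabla Y)-A(\nabla U')\big)\cdot\nabla\zeta-\int U'^{p-1}\zeta\,dV\Big|\le K^C\eps^c\big(\|\zeta\|_\infty+\|\nabla\zeta\|_p\big).
\end{equation}
Indeed, $\mathcal T:=\{\chi<1\}\cap B_2$ has measure at most $C\eps$. Hence $\|\nabla U'\|_{L^p(\mathcal T)}\le CK\eps^c$ by \eqref{reg}, while $\|\nabla\chi\|_{L^p(B_2)}\le K^C$. Let $G:=U'^{p-1}\zeta$. Up to an admissible error, the first integral in \eqref{res} equals
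$$\int A(\nabla\chi)\cdot\nabla G=\int\sum_QV_Q\,G_Q(t)\,dt,\qquad G_Q(t):=\fint_{\partial B_{\bar a}(x_Q)}G(\cdot,t).$$
For fixed $t$ let $\overline G$ be the mean of $G$ over $2Q$. The Sobolev inequality, and \eqref{trace} combined with the Poincar\'e inequality, give
$$|G_Q-\overline G|^p\le C\bar a^{p-m}\int_{2Q}|\nabla G|^p,\qquad\int_Q|G-\overline G|^pdV\le CK\eps^{p-1}\int_{2Q}|\nabla G|^p.$$
So $\int_Q|G-G_Q|^pdV\le CK\eps^{p-2}\int_{2Q}|\nabla G|^p$. Summing over $Q$ and using H\"older's inequality, we obtain \eqref{res}.

\medskip
\textit{Step 2.} Extend $w$ by zero, and let $I$ be the supremum over $X_0$ of $\int_{B_1}w$. Let $\delta\le K^{-2}$ be a negative power of $K$, chosen below, and suppose that $I>\delta$. Replace $u$ by $M^{\pm1}u$ with $M\ge1$. The hypotheses are preserved, $I$ is continuous in $M$, and $I\to0$ as $M\to\infty$. So we may assume that $I=\delta$.

Then $w\le K^C$ in $B_2$. This is clear in the case $+$. In the case $-$, the function $(u-K)^+1_{\mathcal D}\le w$ is $p$-subharmonic in $B_4$, so it is bounded in $B_2$ in terms of its integral over $B_4$. Set
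$$E:=\sup_{X_0}\int_{B_1}\Big(|\nabla w|^p+(1+|\nabla U|^p)w\Big),\qquad\delta\le E<\infty.$$
The same integral over $B_2$ is at most $K^CE$. Use $w$ times the $p$th power of a cutoff as a test function in \eqref{res}, in \eqref{strict} and in the equation for $u$. Since $\int_{\mathcal T}|\nabla Y|^{p-2}w^2\le K^C\eps^c$, the Caccioppoli argument yields
$$E\le K^C\sup_{X_0}\int_{B_2}\big(|\nabla U|^{p-2}w^2+w^p\big)+K^C\eps^c(1+E).$$
For $\theta\in(0,1)$, Young's inequality gives
$$|\nabla U|^{p-2}w^2+w^p\le2\theta(1+|\nabla U|^p)w+2\theta^{2-p}w^p1_{\{w>\theta\}}.$$
The set $\{w>\theta\}\cap B_2$ has measure at most $K^C\delta/\theta$. By the Sobolev inequality, the integral of $w^p$ over this set is at most $K^C(\delta/\theta)^{p/n}E$. Thus
$$E\le K^C\big(\theta+\theta^{2-p}(\delta/\theta)^{p/n}+\eps^c\big)E+K^C\eps^c.$$
Choose $\theta$, $\delta$ and $\eps$, in this order, as large negative powers of $K$. Then $E<\delta$, a contradiction.
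\end{proof}

\section{Proof of Theorem \ref{T1}}

The domain is a half-space with a sequence of trenches, each partly filled with the needles of Lemma \ref{l3}. The argument has three steps.

\medskip
\textit{Step 1.} [The domain] Let $R$ run through the large powers of $8$, and set
$$d:=\frac{12}{\gamma R},\qquad h:=R^{-\kappa},\qquad S:=\sigma^{-3},\qquad D:=Sd,\qquad H:=Sh.$$
For each $R$ we apply Section 2 in the coordinates
$$\tilde x:=S(x-3d\,e_1),\qquad\tilde t:=St.$$
Let $\xi(x_1)$ be $1$ on $[2d,4d]$, $0$ outside $[d,5d]$, and linear in between. For each cube $Q\subset\{\tilde x_1\ge0\}$, let $\xi_Q$ be $0$ for $|\tilde x-x_Q|\le(1+\eps)a_Q$, $1$ for $|\tilde x-x_Q|\ge(1+2\eps)a_Q$, and radially linear in between. Define
$$g_R:=-2h\,\xi\prod_Q\xi_Q,\qquad g:=\sum_Rg_R.$$
The $g_R$ have disjoint supports, $|g_R|\le2R^{-\kappa}$ and $|\nabla g_R|\le R^{C_3}$. Hence $g\in C^\alpha(\R^m)$ with $\alpha:=\kappa/(\kappa+C_3)$, and $g(0)=0$.

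Let $\Omega:=\{x\in(-2,2)^m,\ g(x)<t<2\}\supset\mathcal C_1$. Let $u_1,u_2\in W^{1,p}(\Omega)$ be the $p$-harmonic functions with boundary values
$$u_1=\dist(\cdot,\Gamma),\qquad u_2=t^+\qquad\mbox{on }\partial\Omega.$$
The function $g$ is locally Lipschitz in $\{x_1>0\}$ and zero in $\{x_1\le0\}$, so $\Omega$ has an exterior cone at every boundary point. Thus $u_1$ and $u_2$ are continuous in $\overline\Omega$, positive in $\Omega$, and zero on $\Gamma$.

Fix $R$. We compare the two solutions in the unit ball $B$, in the new coordinates, centered at $P:=\frac D2e_1-\frac H2e_n$. The ball $\mathcal B$ is taken to contain $\overline\Omega$. As $R\to\infty$,
\begin{equation}\label{scales}
\Lambda D\ll H,\qquad R+\sigma H\ll\sigma S\ll\lambda D\ll s_0H,\qquad s_0/H\ll\sigma^2.
\end{equation}

\medskip
\textit{Step 2.} [Lower bound for $u_1$] Let
$$\mathcal D_+:=\{-1<\tilde x_1<D,\ \ |\tilde x_i|<2S\mbox{ for }2\le i\le m,\ \ |\tilde t|<H\}\setminus\mathcal H_+\subset\Omega.$$
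We first check that
\begin{equation}\label{faces}
u_1\ge e^{-R}\quad\mbox{on the parts of }\partial\mathcal D_+\mbox{ where }\tilde t=H,\ |\tilde x_i|=2S,\mbox{ or }\tilde x_1=-1.
\end{equation}
In the first case this follows from $u_1\ge t$, which holds by comparison. In the second case $u_1=\dist(\cdot,\Gamma)\ge R^{-C}$.

For the third case, let $\varrho:=\min\{x_1-2d,\,3d-x_1,\,t+2h\}$. Let $u_0(x_1,t)$ be $p$-harmonic in the rectangle $(2d,3d)\times(-2h,2h)$, with boundary values $\varrho$. There are no needles in this strip and $\varrho$ is concave, so $u_0\le\varrho\le\dist(\cdot,\Gamma)$. On the top side $u_0\le d\le u_1$. By comparison, $u_1\ge u_0$. Now $u_0\ge cd$ at distance $cd$ from the middle of the top side. A Harnack chain of $C(h/d+\log S)=o(R)$ balls completes the proof of \eqref{faces}.

Choose $f_+$ with $f_+(0)=0$, $f_+'=\sigma$ on $[-0.6H,\infty)$ and $f_+'=s_0$ on $(-\infty,-0.7H]$. By \eqref{scales}, the hypotheses of Lemma \ref{l2} can be met. By \eqref{size} and Lemma \ref{l1}, in the box defining $\mathcal D_+$,
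$$\log U_+=-\lambda\tilde x_1+\sigma\tilde x_2+\gamma R\sigma\tilde x_1+f_+(\tilde t-\Lambda\tilde x_1)+o(\sigma S).$$
Hence $U_+\le e^{3\sigma S}$ in the box, and
$$U_+\le\tau:=e^{-3\lambda D/4}\qquad\mbox{where }\tilde x_1=D\mbox{ or }\tilde t=-H.$$
Since $\gamma RD=12S$, we also have
$$\log U_+(P)=-\tfrac12\lambda D+6\sigma S+o(\sigma S).$$
Together with \eqref{faces}, these bounds show that $e^{4\sigma S}u_1\ge\chi_+(U_+-\tau)^+$ on $\partial\mathcal D_+$. The integral of the right side over $B$ is at least $cK^{-1}U_+(P)$. Lemma \ref{l3} gives
\begin{equation}\label{low}
\int_{B\cap\Omega}u_1\ge\exp\big(-\tfrac12\lambda D+2\sigma S-o(\sigma S)\big).
\end{equation}

\medskip
\textit{Step 3.} [Upper bound for $u_2$] Let
$$\mathcal D_-:=\Omega\cap\{0<\tilde x_1<2D,\ \tilde t<0\}.$$
This set is disjoint from $\mathcal H$, so $\chi_-\ge c\eps$ on its closure. On $\partial\mathcal D_-$ we have $u_2=0$, except where $\tilde x_1=0$ or $\tilde t=0$, and there $u_2\le2$.

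Choose $f_-$ with $f_-(-2H)=0$, $f_-'=\sigma$ on $(-\infty,-0.4H]$ and $f_-'=s_0$ on $[-0.3H,\infty)$. By \eqref{size} and \eqref{scales}, $U_-\ge R^{-C}$ on these two parts of $\partial\mathcal D_-$, and
$$\log U_-(P)=-\tfrac12\lambda D+o(\sigma S).$$
So Lemma \ref{l3} applies to $R^{-C}u_2$, and it gives
\begin{equation}\label{up}
\int_{B\cap\Omega}u_2\le\exp\big(-\tfrac12\lambda D+o(\sigma S)\big).
\end{equation}

By \eqref{low} and \eqref{up}, $u_1/u_2\ge e^{\sigma S}\ge e^R$ at some point of $B\cap\Omega$. In the original coordinates these points tend to $0$ as $R\to\infty$.
\qed

\section{Some complements}

We now prove Theorem \ref{T2}. Constants may depend also on $\alpha$ and $\|g\|_{C^\alpha}$. Normalize $u=v=1$ at $\frac12e_n$, and extend both functions by zero to $E:=\{t\le g(x)\}$.

\medskip
\textit{Step 1.} Let $Q$ be a cube of small side $\rho$ which meets $\mathcal C_{7/8}$. Then one of the following holds:

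\smallskip
(A) $\int_{2Q}|w|^p\le C\rho^p\int_{2Q}|\nabla w|^p$ for all $w$ which vanish quasi-everywhere on $E$;

(B) $|\log u|+|\log v|\le C_0\rho^{\alpha-1}$ on at least half of $Q$.

\smallskip
Rescale $Q$ to unit size. If the $p$-capacity of $E\cap\overline{2Q}$ in $4Q$ is at least a small constant $\delta$, then (A) is Maz'ya's inequality \cite{M}. Otherwise there is $\xi:\R^n\to[0,1]$ which vanishes near $E\cap\overline{2Q}$, with $\|1-\xi\|_{W^{1,p}}^p\le C\delta$. The logarithmic Caccioppoli inequality gives $\int_Q\xi^p|\nabla\log v|^p\le C$.

Let $\mu$ be a median of $\log v$ in $Q$. The functions $\xi\min\{1,(\log v-\mu)^\pm/L\}$ vanish on half of $Q$ and have $p$-energy at most $C(\delta+L^{-p})$. For small $\delta$ and large $L$, the Poincar\'e inequality gives $|\log v-\mu|\le L$ on nine tenths of $Q$.

Since $E$ is a subgraph, the same argument applies to upward translates of $Q$, with $\xi$ translated as well. The medians in two cubes which overlap by half differ by at most $2L$. After at most $C\rho^{\alpha-1}$ such shifts, the cube is at height at least $C\rho^\alpha$ above $\Gamma$. From there a Harnack chain of $C\rho^{\alpha-1}$ balls leads to $\frac12e_n$. The same holds for $u$, and (B) follows.

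We set $\rho_k:=Ck^{-1/(1-\alpha)}$, with $C$ so large that $pC_0\rho_k^{\alpha-1}\le k/2$.

\medskip
\textit{Step 2.} [Carleson estimate] We show that $u\le C$ in $\mathcal C_{3/4}$. Suppose that $u(X)\ge2e^k$ with $X\in\mathcal C_{5/6}$ and $k$ large, and let $w:=(u-e^k)^+$. By Step 1, $w$ satisfies the inequality in (A) in every cube of side $\rho_k$ near $X$. With the Caccioppoli inequality, this gives
$$\int_{B_r(X)}w^p\le\frac12\int_{B_{r+C\rho_k}(X)}w^p.$$
We apply this $j$ times and use the local boundedness of subsolutions:
$$w(X)^p\le Cj^n2^{-j}\sup_{B_{Cj\rho_k}(X)}w^p.$$
For a fixed large $j$, it follows that $u\ge2e^{k+1}$ at a point within $C\rho_k$ of $X$. Now $\sum\rho_k<\infty$. So if we start in $\mathcal C_{3/4}$ with $k\ge C$, we obtain a sequence in $\mathcal C_{5/6}$ along which $u\to\infty$. This is impossible, since the subsolution $u$ is locally bounded.

\medskip
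\textit{Step 3.} For $M\ge C$ and $\theta\in(0,1)$ let
$$W:=(u-Mv)^+,\qquad\tilde v:=(1+\theta)Mv,\qquad w:=(u-\tilde v)^+.$$
By Harnack's inequality, $W$ vanishes in $\mathcal C_{3/4}$ at height at least $\frac14$ above $\Gamma$. We extend $W$ and $w$ by zero upwards.

Let $r\le\frac34$, and let $\zeta(x)$ be a cutoff which is $1$ for $|x|\le r-\delta$ and $0$ for $|x|\ge r$. Test the difference of the equations for $u$ and $\tilde v$ with $w\zeta^p$. Test the equation for $\tilde v$ with $w^2\zeta^p/(\tilde v+\eps)$, and let $\eps\to0$. Together these give
$$\int\Big(|\nabla w|^p+\frac{|\nabla\tilde v|^p}{\tilde v^2}w^2\Big)\zeta^p\le\frac C{\delta^2}\int|\nabla\tilde v|^{p-2}w^2\zeta^{p-2}+\frac C{\delta^p}\int w^p,$$
where all integrals are over $\{|x|<r\}$. By Young's inequality, the first term on the right is at most half of the left side plus $C\delta^{-p}\int\tilde v^{p-2}w^2$. On $\{w>0\}$ we have $\tilde v\le2W/\theta$. Therefore
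\begin{equation}\label{step}
\int|\nabla(w\zeta)|^p\le C\delta^{-p}\theta^{2-p}\,\mathcal J(M,r),\qquad\mathcal J(M,r):=\int_{\{|x|<r\}}W^p.
\end{equation}

Suppose that $\mathcal J(M,r)\le e^{-k}$ with $k$ large, and take $\theta=\theta_k:=k^{-1-\eta}$, with $\eta>0$ small. The set where $w>0$ and $v^p\ge e^{-k/2}$ has measure at most $C\theta_k^{-p}e^{-k/2}\le\frac14\rho_k^n$. By Step 1, $w\zeta$ satisfies the inequality in (A) in all cubes of side $\rho_k$ which meet its support. Sum over a grid, and use \eqref{step} with $\delta=\delta_k:=C\rho_k\theta_k^{-(p-2)/p}$. This yields
$$\mathcal J\big((1+\theta_k)M,\,r-\delta_k\big)\le e^{-k-1}.$$

The hypothesis on $\alpha$ says exactly that $\frac1{1-\alpha}-\frac{p-2}p>1$. So $\sum\delta_k<\infty$ if $\eta$ is small. Fix a large $k_0$ with $\sum_{k\ge k_0}\delta_k<\frac14$. By Step 2 and Harnack's inequality, $\mathcal J(M,\frac34)\le e^{-k_0}$ for some $M\le C$. Iterating, we conclude that $u\le M\prod_k(1+\theta_k)\,v$ in $\mathcal C_{1/2}$.
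\qed

\medskip
For $n$ and $p$ as in Theorem \ref{T1}, the two theorems show that the critical H\"older exponent for the boundary Harnack principle lies in $\big(0,\frac{p-2}{2p-2}\big]$. It is therefore positive for $p$ slightly above $2$, and it tends to $0$ as $p\downarrow2$. We have not determined its exact value.

The restriction $p<n-2+\eps_n$ was used only to ensure $p<n-1$ and to construct the function $\Phi$ in \eqref{cone}. Our results do not decide the case of larger $p$ with $\alpha\le\frac{p-2}{2p-2}$.

\end{document}
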